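\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{{\mathfrak{a}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lct}{lct}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Resolution by divisorial contractions]{On the resolution of terminal singularities by divisorial contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
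\begin{abstract}
We prove that a $\Q$-factorial terminal variety of any dimension with a torus action of complexity at most two is obtained from a smooth variety by divisorial contractions alone. As a consequence, flips of such varieties factor into weighted blowups and blowdowns through terminal varieties. We also treat spherical varieties and Newton non-degenerate hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}
The minimal model program simplifies a smooth projective variety by two kinds of surgery, divisorial contractions and flips, at the price of creating terminal singularities. An explicit theory asks for concrete descriptions of these surgeries, and for a way to reduce the complicated ones to simple ones.

In dimension three much of this has been achieved. Divisorial contractions to points are weighted blowups by the work of Kawamata, Hayakawa, Kawakita and Yamamoto. H.-K.~Chen, J.-J.~Chen and J.~A.~Chen \cite{CCC} obtained such a description for contractions to curves. Following Hayakawa \cite{Hay00}, J.~A.~Chen \cite{Che16} resolved every terminal threefold singularity by a chain of divisorial contractions of minimal discrepancy, which he called a feasible resolution. By Chen and Hacon \cite{CH11}, J.~A.~Chen \cite{Che15} and H.-K.~Chen \cite{Che20}, every threefold flip or flop is a composition of divisorial contractions and their inverses. So weighted blowups between terminal threefolds generate all the steps of the program.

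The resolution and factorization theorems depend on the classification of terminal threefold singularities, and no classification is available from dimension four on. Our aim is to prove theorems of this kind in arbitrary dimension by a method that needs no classification.

Let $X$ be a $\Q$-factorial terminal variety. By a {\it Mori resolution} of $X$ we mean a sequence of divisorial contractions
\[ X_k\to X_{k-1}\to\cdots\to X_0=X\]
of $\Q$-factorial terminal varieties in which $X_k$ is smooth. Read from left to right, this is a minimal model program of $X_k$ over $X$ in which no flip occurs. Each step is locally a weighted blowup under a suitable embedding (Lemma \ref{wbu}). In contrast with \cite{Che16}, we do not ask the discrepancies to be minimal, nor the centers to lie over the singular locus. The {\it complexity} of a torus action is the codimension of a general orbit.

\begin{thm}\label{main}
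Let $X$ be a $\Q$-factorial terminal variety of any dimension. Suppose that one of the following holds.
\begin{enumerate}
\item $X$ has a torus action of complexity at most two.
\item $X$ is spherical under a connected reductive group.
\item $X$ is a toroidal embedding without self-intersection.
\end{enumerate}
Then $X$ has a Mori resolution. In the first two cases it can be chosen equivariant.
\end{thm}

Case (1) is the main one. It covers, for example, every $\Q$-factorial terminal fourfold with an effective action of $(\Cc^*)^2$. Combining the theorem with weak factorization for smooth varieties, we obtain a factorization of Chen--Hacon type.

\begin{thm}\label{fact}
Let $X$ and $X'$ be as in Theorem \ref{main}, both projective over a variety $S$. Then every birational map $X\dashrightarrow X'$ over $S$, equivariant or not, is a composition of divisorial contractions and their inverses. All the intermediate varieties are $\Q$-factorial, terminal and projective over $S$.
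\end{thm}

The action of a connected group is inherited along the minimal model program. Hence Theorem \ref{fact} applies to every flip in a program that starts from a variety of type (1) or (2).

The method also gives a result for singularities without symmetry, if one allows the exceptional divisors to be reducible. A polynomial is called {\it convenient} if its Newton polyhedron meets every coordinate axis.

\begin{thm}\label{hyp}
Let $o\in X=(f=0)\subset\A^{n+1}$ be a germ of terminal singularity, where $f$ is convenient and Newton non-degenerate. There is a sequence of toric weighted blowups $\cX_k\to\cdots\to\cX_0=\A^{n+1}$, with centers over $o$, such that the proper transforms $X_i\subset\cX_i$ of $X$ have the following properties. Every $X_i$ is terminal, $-K_{X_{i+1}}$ is ample over $X_i$, and $X_k$ is smooth.
\end{thm}

We do not know whether every $\Q$-factorial terminal variety has a Mori resolution, even in dimension four. For an arbitrary $X$ we prove only that divisorial contractions suffice to dominate any given resolution (Theorem \ref{term}), together with a sufficient condition for a Mori resolution to exist (Theorem \ref{crit}).

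Here is an outline of the argument. We fix a resolution $W\to X$ and a very ample linear system on $W$. Starting from $X$, we repeatedly extract a divisor that computes the canonical threshold of this system. The process ends at a terminal variety that dominates $W$. That variety is usually singular, because the process extracts divisors that do not lie on $W$. The main point is to choose $W$ and a boundary on it {\it in advance}, in such a way that all these extra divisors are toroidal. For torus actions of complexity two we do this by applying the theory of complete ideals to the quotient surface. The remaining toroidal singularities are then removed by a convexity argument.

Several ingredients are borrowed. The extraction at the canonical threshold, and the argument for its termination, come from the work of Corti \cite{Cor95} and of Bruno and Matsuki \cite{BM97} on the Sarkisov program. They apply in all dimensions thanks to \cite{BCHM, HMX}; see also \cite{He23}. We include proofs of the versions that we need. The toroidal step extends the economic resolution of terminal threefold quotient singularities (cf. \cite{Rei87}). Toroidal resolutions of varieties with a torus action appear in \cite{LS13}. Ishii \cite{Ish99} constructed minimal models of non-degenerate hypersurfaces by a program on the ambient toric variety, in which flips are allowed.

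Section 2 collects the background. Section 3 treats the extraction process, and Section 4 proves the criterion. In Section 5 we verify the criterion for torus actions. The three theorems are deduced in Section 6.

\section{Preliminaries}

All varieties are irreducible and quasi-projective over $\Cc$. We follow the terminology of \cite{KM98}. For a prime divisor $P$ over $Y$, we write $A_Y(P)=1+a(P,Y)$ for its log discrepancy. For a $\Q$-Cartier divisor $\Gamma$ on any model, $\ord_P(\Gamma)$ is the multiplicity along $P$ of the pull-back of $\Gamma$.

\subsection{Divisorial contractions and weighted blowups}
A {\it divisorial contraction} is a projective birational morphism $\phi\colon Y\to X$ of $\Q$-factorial terminal varieties such that the exceptional locus is a prime divisor $E$ and $-K_Y$ is $\phi$-ample. Then $\rho(Y/X)=1$ and $-E$ is $\phi$-ample.

Let $\phi\colon Y\to X$ be any projective birational morphism of normal varieties with $X$ $\Q$-factorial. By \cite[Lemma 2.62]{KM98} there is an effective exceptional divisor $\sum b_jE_j$ whose negative is $\phi$-ample. So the exceptional locus is a divisor. After multiplying the $b_j$ by a common integer, $Y$ is the blowup of the ideal sheaf
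\begin{equation}\label{ideal}
\fa=\{h\in\Oo_X \mid \ord_{E_j}(h)\ge b_j \text{ for all } j\}.
\end{equation}

The next lemma is the higher dimensional form of the description in \cite{CCC}. It is a standard consequence of finite generation.

\begin{lem}\label{wbu}
Let $\phi\colon Y\to X$ be a divisorial contraction with $X$ affine. There are an embedding $X\hookrightarrow\A^N$ and weights $a_1,\ldots,a_N\ge0$ such that $Y$ is the proper transform of $X$ in the weighted blowup of $\A^N$.
\end{lem}

\begin{proof}
Put $\fa_m=\phi_*\Oo_Y(-mE)$. The $\Cc$-algebra $\bigoplus_{m\ge0}\fa_m$ is finitely generated and its $\Proj$ is $Y$. Choose homogeneous generators $x_j\in\fa_{a_j}$. As functions on $X$, they embed $X$ in $\A^N$. The ideal $I_m$ generated by the monomials of weight at least $m$ maps onto $\fa_m$. Hence $Y$ is a closed subvariety of the weighted blowup $\Proj\bigoplus I_m$. Since $Y$ is integral and birational onto $X$, it is the proper transform.
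\end{proof}

\subsection{Results from the minimal model program}
We use the following three theorems.
\begin{enumerate}
\item[(R1)] \cite[Corollary 1.4.3]{BCHM} Let $(Y,B)$ be klt and let $E$ be an exceptional divisor over $Y$ with $a(E,Y,B)\le0$. Then there is a projective birational morphism $Y_E\to Y$, with $Y_E$ $\Q$-factorial, whose only exceptional divisor is $E$.
\item[(R2)] \cite[Theorem 18.22]{K92} Let $(Y,\sum b_jB_j)$ be log canonical, with $K_Y$ and all the prime divisors $B_j$ $\Q$-Cartier. If the $B_j$ have a common point, then $\sum b_j\le\dim Y$.
\item[(R3)] \cite[Theorem 1.1]{HMX} The thresholds $\lct(Y;B)$, for $Y$ log canonical of a fixed dimension and $B\ne0$ an effective integral $\Q$-Cartier divisor, satisfy the ascending chain condition.
\end{enumerate}

\subsection{Toroidal models}
Let $W$ be smooth and let $D$ be a reduced simple normal crossing divisor on it. A prime divisor over $W$ is {\it toroidal} if its log discrepancy with respect to $(W,D)$ is zero. Equivalently, its valuation is monomial in the local equations of $D$ along some stratum. The components of $D$ are toroidal. A fractional ideal is {\it monomial} if it is locally generated by Laurent monomials in these equations.

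A {\it toroidal model} of $(W,D)$ is a normal variety, projective and birational over $W$, all of whose exceptional divisors over $W$ are toroidal.

\begin{lem}\label{tor}
\begin{enumerate}
\item The toroidal models are exactly the normalized blowups of monomial ideals. In particular they are toroidal embeddings without self-intersection, given by subdivisions of the cone complex of $(W,D)$.
\item Any two toroidal models are dominated by a smooth toroidal model.
\item On a smooth toroidal model, the reduced preimage of $D$ has simple normal crossings and defines the same toroidal divisors as $D$.
\end{enumerate}
\end{lem}

\begin{proof}
A toroidal model is the blowup of an ideal \eqref{ideal} with all $E_j$ toroidal. This ideal is an intersection of monomial ideals, so it is monomial. Conversely, the normalized blowup of a monomial ideal is \'etale locally toric, so its exceptional divisors are toroidal. The rest follows from the correspondence between monomial ideals and subdivisions, and from toroidal resolution \cite[Chapter II]{KKMS}. For (2), blow up the product of the two ideals and then resolve.
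\end{proof}

\section{maximal extractions}

In this section $X$ is an arbitrary $\Q$-factorial terminal variety of dimension $n$, and $\cM$ is a finite dimensional linear system on $X$ without fixed component. We write $\cM_Y$ for its birational transform on a model $Y$.

Let $Y$ be $\Q$-factorial and terminal, and projective birational over $X$. A {\it resolution of $(Y,\cM)$} is a projective birational morphism $g\colon V\to Y$ such that $V$ is smooth, the exceptional divisor $\sum F_l$ has simple normal crossings, and $\cM_V$ is free. For corresponding general members we write
\[ K_V=g^*K_Y+\sum a_lF_l,\qquad g^*M_Y=M_V+\sum m_lF_l ,\]
where $a_l>0$ and $m_l\ge0$. For a prime divisor $P$ over $Y$, let $m_Y(P)$ be the least value of $\ord_P$ on the members of $\cM_Y$. It equals $\ord_P(\sum m_lF_l)$. For $t\ge0$ we put
\begin{equation}\label{delta}
\delta_Y^t(P):=A_Y(P)-t\,m_Y(P)=A_V(P)+\ord_P\Big(\sum(a_l-tm_l)F_l\Big).
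\end{equation}
This is the log discrepancy of $P$ for the log smooth sub-pair $(V,\sum(tm_l-a_l)F_l)$.

If all $m_l$ vanish, then $\cM_Y$ is free. Otherwise we define
\[ c(Y)=\min_{m_l>0}\frac{a_l}{m_l},\qquad t(Y)=\min_{m_l>0}\frac{a_l+1}{m_l}.\]
By \eqref{delta}, $c(Y)$ is the largest $t$ with $\delta^t_Y\ge1$ everywhere, and $t(Y)$ is the largest $t$ with $\delta_Y^t\ge0$ everywhere. So both numbers are independent of $V$, and $0<c(Y)<t(Y)$. Let $\cE(Y)$ be the set of exceptional divisors $P$ over $Y$ with $\delta_Y^{c(Y)}(P)=1$.

\begin{lem}\label{basic}
Suppose that $\cM_Y$ is not free.
\begin{enumerate}
\item $\cE(Y)$ is non-empty. For every resolution $V$ of $(Y,\cM)$, it is contained in the set of exceptional divisors of $V\to Y$.
\item $t(Y)\le n$, and $t(Y)$ lies in a set that depends only on $n$ and satisfies the ascending chain condition.
\end{enumerate}
\end{lem}

\begin{proof}
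An $F_l$ that attains the minimum defining $c(Y)$ belongs to $\cE(Y)$. If $P$ is exceptional over $V$, then \eqref{delta} gives $\delta_Y^{c(Y)}(P)\ge A_V(P)\ge2$. This proves (1).

Let $N=n+1$ and let $B$ be the sum of $N$ general members of $\cM_Y$. By Bertini's theorem, $V$ is a log resolution of $(Y,B)$. Hence $\lct(Y;B)=\min\{1,t(Y)/N\}$. All the members pass through a base point, so (R2) gives $N\cdot\lct(Y;B)\le n$. Thus $t(Y)=N\cdot\lct(Y;B)\le n$, and (2) follows from (R3).
\end{proof}

Let $\phi\colon Y'\to Y$ be a projective birational morphism, with $Y'$ $\Q$-factorial, whose only exceptional divisor is some $E\in\cE(Y)$. Put $c=c(Y)$ and $\mu=m_Y(E)$. Then $\mu>0$, $K_{Y'}=\phi^*K_Y+c\mu E$ and $M_{Y'}=\phi^*M_Y-\mu E$. Therefore
\begin{equation}\label{step}
\delta^t_{Y'}(P)=\delta^t_Y(P)+(t-c)\,\mu\,\ord_P(E)
\end{equation}
for all $t$ and $P$. We call $\phi$ a {\it maximal extraction} if $Y'$ is terminal. It is then a divisorial contraction.

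\begin{lem}\label{exist}
If $\cM_Y$ is not free, then $Y$ has a maximal extraction.
\end{lem}

\begin{proof}
Let $c=c(Y)$, and let $B$ and $N$ be as in the previous proof. The pair $(Y,\frac cNB)$ is klt, and every $E\in\cE(Y)$ has discrepancy zero for it. By (R1) we get $Y_E\to Y$. The divisors $-E$ and $-K_{Y_E}$ are ample over $Y$. Among the finitely many functions $A_{Y_E}$, choose one that is maximal for the pointwise order. We show that this $Y_E$ is terminal.

Let $P$ be exceptional over $Y_E$. By \eqref{step},
\[A_{Y_E}(P)\ge\delta^c_{Y_E}(P)=\delta_Y^c(P)\ge1.\]
Suppose that $A_{Y_E}(P)=1$. Then $P\in\cE(Y)$. Take a common resolution $p\colon V\to Y_E$, $p'\colon V\to Y_P$ and put $\Gamma=p^*K_{Y_E}-p'^*K_{Y_P}$. This divisor is exceptional over $Y$ and has coefficient zero along $P$, so $p'_*\Gamma=0$. Also $-\Gamma$ is $p'$-nef. By the negativity lemma $\Gamma\ge0$, which says that $A_{Y_E}\le A_{Y_P}$.

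Maximality now forces $\Gamma=0$. Both anticanonical divisors are ample over $Y$, so $Y_E\cong Y_P$ over $Y$. This is absurd, since $P\ne E$.
\end{proof}

\begin{thm}\label{term}
Every sequence $X=X_0\leftarrow X_1\leftarrow\cdots$ of maximal extractions is finite. Consequently there is a sequence of divisorial contractions $X_k\to\cdots\to X_0=X$ such that $\cM_{X_k}$ is free.

Suppose moreover that a connected algebraic group acts on $X$, and that $\cM$ becomes free on some equivariant projective birational model of $X$. Then all the maximal extractions are equivariant.
\end{thm}

\begin{proof}
Suppose that the sequence is infinite. Let $E_i\subset X_{i+1}$ be the exceptional divisor over $X_i$, and write $\delta_i^t$, $c_i$, $t_i$ for the invariants of $X_i$.

\noindent{\bf Step 1.} By \eqref{step} we have $\delta_{i+1}^{c_i}=\delta_i^{c_i}\ge1$, so $c_{i+1}\ge c_i$. If equality holds, then $\cE(X_{i+1})=\cE(X_i)\setminus\{E_i\}$. These sets are finite, so the sequence $c_i$ is not eventually constant. It converges to some $\alpha\le n$, and $c_i<\alpha$ for all $i$. By \eqref{step}, the functions $\delta_i^\alpha$ are non-decreasing in $i$.

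\noindent{\bf Step 2.} Suppose that $t_i<\alpha$ for all $i$. Since $t_i>c_i$, the sequence $t_i$ would have a strictly increasing subsequence, contrary to Lemma \ref{basic}. After renumbering we may therefore assume that $t_0\ge\alpha$, that is, $\delta_0^\alpha\ge0$.

\noindent{\bf Step 3.} We show that $\delta_k^\alpha>0$ everywhere for some $k$. On a resolution of $(X_0,\cM)$, the divisors $P$ with $\delta_0^\alpha(P)=0$ are centered at strata of the exceptional divisor. So they have only finitely many centers on $X_0$. Let $\eta$ be the generic point of the center of such a divisor $P$.

For large $j$ we have $\delta_0^{c_j}(P)<1$, whereas $\delta_j^{c_j}(P)\ge1$. So $X_j\to X_0$ is not an isomorphism over $\eta$. Let $i$ be the first index such that $X_{i+1}\to X_0$ is not an isomorphism over $\eta$. By Zariski's main theorem, the whole fiber of $X_{i+1}$ over $\eta$ lies in $E_i$. Hence every divisor $P'$ whose center on $X_0$ has generic point $\eta$ satisfies $\ord_{P'}(E_i)>0$. By \eqref{step}, $\delta^\alpha_{i+1}(P')>0$. There are finitely many $\eta$, so the required $k$ exists.

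\noindent{\bf Step 4.} By Step 3, the log smooth sub-pair that defines $\delta_k^\alpha$ has all coefficients less than one. Hence only finitely many divisors satisfy $\delta_k^\alpha<1$; apply \cite[Proposition 2.36]{KM98} to its effective part. But for every $i\ge k$,
\[\delta_k^\alpha(E_i)\le\delta_i^\alpha(E_i)<\delta_i^{c_i}(E_i)=1,\]
and the $E_i$ are distinct. This contradiction proves the finiteness. The second assertion follows from Lemma \ref{exist}.

For the last assertion, suppose that the group acts on $X_i$. Then $(X_i,\cM)$ has an equivariant resolution. By Lemma \ref{basic}, $E_i$ is one of its exceptional divisors, and a connected group preserves each of them. So the valuation ideals of $E_i$ are invariant, and the action lifts to $X_{i+1}$.
\end{proof}

\section{a criterion for Mori resolutions}

We first deal with toroidal singularities.

\begin{pro}\label{box}
Let $Y$ be a $\Q$-factorial terminal toroidal embedding without self-intersection. Then $Y$ has a Mori resolution in which each step is a star subdivision with center in the singular locus. It is equivariant for any connected group that preserves the boundary.
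\end{pro}

\begin{proof}
The rays of the cone complex of $Y$ correspond to the boundary components. These are all $\Q$-Cartier, so the cones are simplicial. Let $\psi$ be the function that is linear on each cone and equals $1$ at the primitive generators of the rays. A primitive lattice point $v$ defines a divisor $E_v$ with $A_Y(E_v)=\psi(v)$. By the toric criterion, terminality means that $\psi>1$ at all non-zero lattice points other than the generators.

Call a non-zero lattice point a {\it box point} if it has the form $\sum s_je_j$ with $0\le s_j<1$, where $e_1,\ldots,e_d$ are the generators of a cone. There are finitely many box points, and there are none exactly when $Y$ is smooth.

Choose a box point $v$ with $\psi(v)$ minimal. It is primitive. Let $Y'\to Y$ be the star subdivision at $v$. Its center is in the singular locus, its exceptional locus is $E_v$, and $-E_v$ is $\Q$-Cartier and relatively ample. So $Y'$ is $\Q$-factorial. As $\psi(v)>1$, the divisor $-K_{Y'}$ is relatively ample.

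We check that $Y'$ is terminal. Let $\sigma=\langle e_1,\ldots,e_d\rangle$ be a maximal cone containing $v=\sum s_je_j$. It is divided into the cones $\sigma_i$ obtained by replacing $e_i$ with $v$, for those $i$ with $s_i>0$. Suppose that
\[ u=\lambda v+\sum_{j\ne i}\lambda_je_j,\qquad \lambda,\lambda_j\ge0,\qquad \lambda+\sum_{j\ne i}\lambda_j\le1,\]
is a non-zero lattice point that is not a generator of $\sigma_i$. Then $\lambda<1$, and $\lambda>0$ because $Y$ is terminal. Put $\lambda_i=0$. The coordinates of $u$ in $\sigma$ are $\lambda s_j+\lambda_j<1$, so $u$ is a box point. However
\[\psi(u)\le\lambda\psi(v)+1-\lambda<\psi(v),\]
contrary to the choice of $v$.

Thus $Y'\to Y$ is a divisorial contraction. The multiplicity of $\sigma_i$ is $s_i$ times that of $\sigma$, so it is smaller. Repeating the construction therefore leads to a smooth variety. A connected group that preserves the boundary fixes every $E_v$, which gives the equivariance.
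\end{proof}

\begin{defn}
Let $X$ be a normal variety. Let $W\to X$ be a projective resolution, and let $D$ be a simple normal crossing divisor on $W$ that contains every exceptional divisor. We call $(W,D)$ a {\it monomial resolution} of $X$ if the following holds. For all toroidal divisors $E_1,\ldots,E_k$ and all positive integers $b_1,\ldots,b_k$, the ideal $\fa\subset\Oo_X$ of \eqref{ideal} becomes invertible on some toroidal model of $(W,D)$.
\end{defn}

The condition is not automatic, because $\fa$ is formed on $X$ and not on $W$.

\begin{thm}\label{crit}
If a $\Q$-factorial terminal variety $X$ has a monomial resolution $(W,D)$, then it has a Mori resolution. If a connected group acts compatibly on $X$ and $(W,D)$, then the Mori resolution can be chosen equivariant.
\end{thm}

\begin{proof}
Take a linear system that embeds $W$ in a projective space, and let $\cM$ be its birational transform on $X$. Theorem \ref{term} gives maximal extractions $X_k\to\cdots\to X_0=X$ such that $\cM_{X_k}$ is free. Then $X_k\dashrightarrow W$ is a morphism.

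We prove by induction on $i$ that all exceptional divisors of $X_i\to X$ are toroidal. Assume this for some $i<k$. Then $X_i$ is the blowup of an ideal \eqref{ideal} defined by toroidal divisors. By the hypothesis and Lemma \ref{tor}, this ideal is invertible on a smooth toroidal model $V$ of $(W,D)$. So there is a morphism $V\to X_i$, and $\cM_V$ is free.

An exceptional divisor of $V\to X_i$ is exceptional over $X$. Hence it is either exceptional over $W$ or a component of $D$. In both cases it is a toroidal divisor in the preimage of $D$. In particular $V$ is a resolution of $(X_i,\cM)$. By Lemma \ref{basic}(1), the divisor extracted by $X_{i+1}\to X_i$ is toroidal. This completes the induction.

The exceptional divisors of $X_k\to W$ are exceptional over $X$. Thus $X_k$ is a toroidal model of $(W,D)$, and we conclude by Lemma \ref{tor} and Proposition \ref{box}. The equivariance follows from the corresponding assertions in Theorem \ref{term} and Proposition \ref{box}.
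\end{proof}

\section{monomial resolutions for torus actions}

The bound on the complexity enters through the following form of Zariski's theory of complete ideals.

\begin{lem}\label{surf}
Let $\nu\colon Z''\to Z$ be a birational morphism of smooth projective varieties of dimension at most two. Let $J\subset\Cc(Z)$ be a non-zero coherent fractional ideal. Suppose that there are a set of prime divisors $\Gamma\subset Z''$ and numbers $c_\Gamma$ such that, for every non-empty open $\Omega\subset Z$,
\[J(\Omega)=\{g\in\Cc(Z)\mid \ord_\Gamma(g)\ge c_\Gamma\text{ for all those $\Gamma$ that meet }\nu^{-1}(\Omega)\}.\]
Then $J\cdot\Oo_{Z''}$ is invertible.
\end{lem}

\begin{proof}
We may assume that $Z$ is a surface. Let $L$ be the double dual of $J\cdot\Oo_{Z''}$. It is invertible and agrees with $J\cdot\Oo_{Z''}$ outside a finite set. So the sections of $L$ satisfy all the inequalities, and $\nu_*L=J$. Also $L$ is $\nu$-generated outside a finite set, so it is $\nu$-nef. On a resolution of a rational surface singularity, in particular of a smooth point, a relatively nef line bundle is relatively generated \cite[Theorem 12.1]{Lip69}. Hence $L=J\cdot\Oo_{Z''}$.
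\end{proof}

\begin{pro}\label{mono}
Let a torus $T=(\Cc^*)^r$ act effectively on a normal projective variety $X$. Let $q\colon X\to Z$ be a $T$-invariant morphism onto a smooth projective variety with $\Cc(Z)=\Cc(X)^T$ and $\dim Z\le2$. Then $X$ has a $T$-equivariant monomial resolution.
\end{pro}

\begin{proof}
For a prime divisor $P$ over $X$, let $w_P$ be the restriction of $\ord_P$ to $\Cc(Z)$. It is either trivial or a multiple of a divisorial valuation. Its center on $Z$ is the image of the center of $P$ on $X$.

\noindent{\bf Step 1.} Fix an effective $T$-invariant very ample divisor $H$ on $X$. There is an invariant open set $U\subset X$ that is equivariantly isomorphic over $Z$ to $Z^\circ\times T$, with $Z^\circ\subset Z$ open and dense. After shrinking $Z^\circ$, we may assume that:
\begin{itemize}
\item $\Delta=Z\setminus Z^\circ$ is a divisor, possibly empty, and $U$ is disjoint from $H$;
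\item for each prime divisor $P\subset X\setminus U$, the valuation $w_P$ is trivial or centered in $\Delta$.
\end{itemize}
The second condition can be arranged because shrinking adds to $X\setminus U$ only the closures of divisors $\Gamma\times T$ with $\Gamma\subset\Delta$.

Choose a sequence $Z'\to Z$ of blowups of points over $\Delta$ with two properties. First, the preimage $\Delta'$ of $\Delta$ has simple normal crossings. Second, each of the finitely many non-trivial $w_P$ above is a multiple of the order along a component of $\Delta'$. Put
\[W_0=Z'\times(\Pp^1)^r,\qquad D_0=W_0\setminus U.\]
Then $D_0$ has simple normal crossings. The toroidal divisors of $(W_0,D_0)$ are $T$-invariant, and $T$ acts on its toroidal models.

\noindent{\bf Step 2.} Let $\fa\subset\Oo_X$ be an ideal \eqref{ideal} defined by toroidal divisors $E_1,\ldots,E_k$ of $(W_0,D_0)$. We allow $k=0$, in which case $\fa=\Oo_X$. Choose $m>0$ such that $\fa\cdot\Oo_X(mH)$ is globally generated, and consider the sheaf of rational functions
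\[\cJ=q_*\big(\fa\cdot\Oo_X(mH)\big).\]
It generates a fractional ideal $\cJ\cdot\Oo_V$ on every model $V$ of $X$ that maps to $Z$.

\noindent{\bf Claim.} $\cJ\cdot\Oo_V$ is invertible for some toroidal model $V$ of $(W_0,D_0)$.

The sheaf $\cJ$ is coherent and $T$-stable. So it is a finite sum $\bigoplus_u J_u\chi^u$, where the $\chi^u$ are characters of $T$, viewed as functions on $U$, and the $J_u\subset\Cc(Z)$ are non-zero coherent fractional ideals.

Each $w_{E_j}$ is trivial or monomial with respect to $(Z',\Delta')$. By successively blowing up nodes of the boundary we obtain $(Z'',\Delta'')\to(Z',\Delta')$ such that each non-trivial $w_{E_j}$ is a multiple of the order along a component of $\Delta''$.

Let $\Omega\subset Z$ be open. A function $g\in\Cc(Z)$ lies in $J_u(\Omega)$ if and only if
\[ w_P(g)+\ord_P(\chi^u)+m\ord_P(H)\ge b_P \]
for all $P$ in the following list such that the center of $w_P$ meets $\Omega$: the prime divisors of $X$, with $b_P=0$, and the divisors $E_j$, with $b_{E_j}=b_j$. These conditions are of three kinds.
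\begin{itemize}
\item The divisors that meet $U$ say together that $g$ is regular on $\Omega\cap Z^\circ$.
\item For any other $P$ with $w_P$ trivial, the condition does not depend on $g\ne0$. It holds, since $J_u\ne0$.
\item Each remaining condition is a lower bound for the order of $g$ along a component of $\Delta''$.
\end{itemize}
So $J_u$ equals $\Oo_Z$ on $Z^\circ$, and Lemma \ref{surf} applies to it. We conclude that $J_u\cdot\Oo_{Z''}$ is the invertible sheaf of a divisor supported on $\Delta''$.

It follows that $\cJ$ generates a monomial fractional ideal on $Z''\times(\Pp^1)^r$. This variety is a smooth toroidal model of $(W_0,D_0)$. By Lemma \ref{tor}, the normalized blowup of that fractional ideal is a toroidal model with the property in the Claim.

\noindent{\bf Step 3.} Apply the Claim with $\fa=\Oo_X$ and $m=1$, and choose the model $W$ smooth. Since $H$ is very ample over $Z$, the map $W\dashrightarrow X$ is a morphism. It is the identity on $U$. Hence the simple normal crossing divisor $D=W\setminus U$ contains all its exceptional divisors.

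The pairs $(W,D)$ and $(W_0,D_0)$ have the same toroidal divisors. Given any $\fa$ as in Step 2, take a toroidal model $V$ that dominates both $W$ and the model of the Claim, and let $\pi\colon V\to X$ be the induced morphism. Then $\cJ\cdot\Oo_V=\fa\cdot\Oo_V(m\pi^*H)$ is invertible, and so is $\fa\cdot\Oo_V$. Therefore $(W,D)$ is a monomial resolution.
\end{proof}

\begin{rk}
Lemma \ref{surf} is the only obstacle that we see to running this argument in higher complexity. Over a smooth threefold, the sections of a line bundle on a blowup may have base curves that are not strata. These can force the maximal extractions to use divisors that are not toroidal.
\end{rk}

\section{resolutions and factorizations}

\begin{proof}[Proof of Theorem \ref{main}]
Case (3) is Proposition \ref{box}.

In case (1), we may assume that the torus $T$ acts effectively. Let $Z$ be a smooth projective model of $\Cc(X)^T$, so that $\dim Z\le2$. The rational map $X\dashrightarrow Z$ is resolved equivariantly by its normalized graph. Apply Theorem \ref{term} to a linear system that defines this map. We obtain an equivariant sequence of divisorial contractions $X'\to\cdots\to X$ such that $X'\to Z$ is a morphism.

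By \cite{Sum74}, $X'$ has an equivariant projective compactification $\bar X$. After replacing it with the normalized graph of $\bar X\dashrightarrow Z$, we may apply Proposition \ref{mono} to $\bar X$. The resulting monomial resolution restricts to an equivariant monomial resolution of $X'$. By Theorem \ref{crit}, $X'$ has an equivariant Mori resolution, and hence so has $X$.

In case (2), let $G$ be the reductive group. There is an equivariant projective resolution $W\to X$ by a smooth spherical variety without colors. The complement $D$ of the open orbit in $W$ has simple normal crossings, and the orbit closures in $D$ are exactly its strata \cite[\S29]{Tim11}. The same is true after blowing up a stratum. A $G$-invariant divisor over $W$ is reached by repeatedly blowing up its center \cite[Lemma 2.45]{KM98}, and each such center is a stratum. So every $G$-invariant divisor over $W$ is toroidal.

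Theorem \ref{term}, applied to a very ample system on $W$, gives an equivariant sequence of divisorial contractions $X_k\to\cdots\to X$ with $X_k$ dominating $W$. The exceptional divisors of $X_k\to W$ are $G$-invariant. Thus $X_k$ is a toroidal model of $(W,D)$, and Proposition \ref{box} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
By Theorem \ref{main} we may assume that $X$ and $X'$ are smooth. Choose a projective compactification $\bar S$ of $S$, and smooth projective compactifications $\bar X$ and $\bar X'$ that map to $\bar S$. The preimages of $S$ are $X$ and $X'$.

By \cite[Theorem 0.1.1]{AKMW}, the map $\bar X\dashrightarrow\bar X'$ factors into blowups and blowdowns with smooth irreducible centers, and each intermediate variety is projective over $\bar X$ or over $\bar X'$. In particular all of them are projective over $\bar S$. We restrict the factorization over $S$. Each non-trivial step is then the blowup of a smooth variety along a smooth irreducible center, which is a divisorial contraction.
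\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $\cM$ be the linear system on $\cX_0=\A^{n+1}$ spanned by the monomials of $f$. Since $f$ is convenient, its only base point is $o$. So $(\cX_0,\cM)$ has a toric resolution that is an isomorphism away from $o$. An exceptional divisor $F_l$ corresponds to a vector $w$ of positive weights, with
\[a_l=\sum w_j-1,\qquad m_l=w(f),\]
where $w(f)$ is the weighted order of $f$.

By precise inversion of adjunction on a smooth variety \cite{EMY}, the pair $(\A^{n+1},X)$ and the variety $X$ have the same minimal log discrepancy at $o$. This number exceeds one, as $X$ is terminal. Hence $a_l>m_l$ for all $l$, that is, $c(\cX_0)>1$.

Apply Theorem \ref{term} to $(\cX_0,\cM)$, equivariantly for the big torus, and then apply Proposition \ref{box}. We get toric divisorial contractions $\cX_k\to\cdots\to\cX_0$ with $\cX_k$ smooth and $\cM_{\cX_k}$ free. Each one is the star subdivision at its exceptional ray, so it is a toric weighted blowup. The centers lie in base loci or in singular loci, hence over $o$. The thresholds $c(\cX_i)$ do not decrease as long as they are defined, and every $\cX_i$ is terminal. Consequently
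\begin{equation}\label{pos}
a(P,\cX_i)>m_{\cX_i}(P)\quad\text{for every $i$ and every exceptional divisor $P$ over }\cX_i.
\end{equation}

Fix $i$, and use $g\colon V=\cX_k\to\cX_i$ as a resolution of $(\cX_i,\cM)$. The function $f$ has the same order as $\cM$ along every toric divisor. Hence
\begin{equation}\label{adj}
K_V+X_k=g^*(K_{\cX_i}+X_i)+\sum(a_l-m_l)F_l ,
\end{equation}
and all the coefficients are positive by \eqref{pos}.

The fan of $V$ refines the normal fan of the Newton polyhedron, because $\cM_V$ is free. By non-degeneracy, over a neighborhood of $o$ the divisor $X_k$ is smooth and has simple normal crossings with the exceptional divisor of $V\to\cX_0$ \cite{Var76}. So $(\cX_i,X_i)$ is plt, and $X_i$ is normal \cite[Proposition 5.51]{KM98}. As $\cX_i$ is smooth in codimension two, $K_{X_i}=(K_{\cX_i}+X_i)|_{X_i}$. Every exceptional divisor of $X_k\to X_i$ lies in some $F_l$. Restricting \eqref{adj} to $X_k$, we see that $X_i$ is terminal.

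Finally let $E$ be the exceptional divisor of $\cX_{i+1}\to\cX_i$. By \eqref{pos}, the divisor $K_{\cX_{i+1}}+X_{i+1}$ is the pull-back of $K_{\cX_i}+X_i$ plus a positive multiple of $E$. Since $-E$ is relatively ample, $-K_{X_{i+1}}$ is ample over $X_i$.
\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BM97]{BM97}
A.~Bruno and K.~Matsuki, \emph{Log Sarkisov program}, Internat. J. Math. \textbf{8} (1997), 451--494.

\bibitem[CCC24]{CCC}
H.-K. Chen, J.-J. Chen, and J.~A. Chen, \emph{On the divisorial contractions to curves of threefolds}, arXiv preprint, November 2024.

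\bibitem[CH11]{CH11}
J.~A. Chen and C.~D. Hacon, \emph{Factoring 3-fold flips and divisorial contractions to curves}, J. Reine Angew. Math. \textbf{657} (2011), 173--197.

\bibitem[Che13a]{Che15}
J.~A. Chen, \emph{Birational maps of 3-folds}, arXiv:1304.5949.

\bibitem[Che13b]{Che16}
J.~A. Chen, \emph{Explicit resolution of three dimensional terminal singularities}, arXiv:1310.6445.

\bibitem[Che20]{Che20}
H.-K. Chen, \emph{On the factorization of three-dimensional terminal flops}, arXiv:2004.12711.

\bibitem[Cor95]{Cor95}
A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem[EMY03]{EMY}
L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[Hay00]{Hay00}
T.~Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities. II}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 423--456.

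\bibitem[He23]{He23}
Y.~He, \emph{On the strong Sarkisov program}, arXiv:2311.08750.

\bibitem[HMX14]{HMX}
C.~D. Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[Ish99]{Ish99}
S.~Ishii, \emph{The minimal model theorem for divisors of toric varieties}, Tohoku Math. J. (2) \textbf{51} (1999), 213--226.

\bibitem[K$^+$92]{K92}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math., vol. 339, Springer, 1973.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol. 134, Cambridge University Press, 1998.

\bibitem[Lip69]{Lip69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 195--279.

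\bibitem[LS13]{LS13}
A.~Liendo and H.~S\"u{\ss}, \emph{Normal singularities with torus actions}, Tohoku Math. J. (2) \textbf{65} (2013), 105--130.

\bibitem[Rei87]{Rei87}
M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math., vol.~46, Part 1, Amer. Math. Soc., 1987, pp.~345--414.

\bibitem[Sum74]{Sum74}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Tim11]{Tim11}
D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci., vol. 138, Springer, 2011.

\bibitem[Var76]{Var76}
A.~N. Varchenko, \emph{Zeta-function of monodromy and Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\end{thebibliography}

\end{document}
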